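\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Topological Synthesis of Prescribed Spectra on Branched Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bud-reduction of Buonsante, Burioni and Cassi gives the local density of states of a branched tight-binding network whose topology is known. We solve the inverse problem for a wide class of targets, using identical links only. Let a probability measure on a bounded energy interval have a non-zero absolutely continuous part, and let the hopping parameter $t$ lie below an explicit threshold. We prove that the measure is exactly the local density of states at the root of a tree of bounded coordination if and only if it is even and its moments, in units of $t$, are integers. Evenness can be dropped if on-site potentials in $t\Z$ are allowed. As a consequence, every even target with an absolutely continuous part is realized up to a relative error of the optimal order $t^2$, and the error can be confined to an arbitrarily small set of energies.
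\end{abstract}

\section{Introduction: The Inverse Role of Topology}

In a large molecule or a mesoscopic array made of identical units, the pattern of the connections is often the only thing that a designer can choose. Buonsante, Burioni and Cassi \cite{BBC} showed that a whole branch of such a network acts on the rest through a single function of the energy, its \emph{bud}, and that buds can be computed recursively. They proposed this as a tool for designing networks with desired spectral features. Their method leads from the network to the spectrum, and it leaves open which spectra can be obtained and how the network is to be found.

When the links may have arbitrary real strengths the answer is classical. Every compactly supported probability measure is the local density of states (LDOS) at the end of a suitable chain \cite{HHK,Simon}. Free weights also allow one to prescribe the spectrum on a given infinite graph \cite{MK}, or the band edges of a periodic brush \cite{KM}. With identical links, the results known to us control particular features of the spectrum. Decorations open gaps \cite{SA}, and sparse trees carry singular continuous spectrum \cite{Breuer}. Finite trees realize every totally real algebraic integer as an eigenvalue \cite{Salez}, and every finite set of positive integers as their positive spectrum \cite{Csikvari}. Extreme eigenvalues can be made to approach prescribed values \cite{Shearer,DM}. The LDOS as a whole is subject to an arithmetic constraint, because its moments count closed paths \cite{GM,BHN}.

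In this paper we prove that this constraint, together with parity, is the only one, as soon as the target has an absolutely continuous part and the hopping is small compared with the width of the spectrum. The target may have gaps, atoms and a singular continuous part, and its density need not be smooth. To our knowledge no such converse was available. The proof runs bud-reduction backwards, by a procedure we call \emph{bud-expansion}. At each site the self-energy is divided among the offspring in such a way that all moments remain integers. This requires a small rounding at every generation, and the main difficulty is to show that infinitely many roundings never bring the procedure to a halt. We do so by means of an exactly conserved transmission coefficient.

Section \ref{treesS} fixes the notation for trees and Section \ref{tbS} defines the model. Section \ref{ldosS} recalls bud-reduction and the necessary conditions on the LDOS. Section \ref{beS} states and proves the main theorem, applies it to spectral design and examines its limits. Our conclusions are in Section \ref{conclS}, and three calculations are deferred to Section \ref{appx}.

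\section{Representation of a Branched Network: Rooted Trees}
\label{treesS}

A rooted tree is a connected graph without cycles in which one site $o$, the root, has been singled out. The \emph{offspring} of a site $i$ are its neighbours lying farther from the root. We write $j\succ i$ when $j$ is one of them, and we denote their number by $d_i$. The coordination number is $z_i=d_i+1$, except at the root, where $z_o=d_o$. The site $i$ and all its descendants form the \emph{branch} $\mathcal B_i$. Our trees may be infinite, but $z_{\max}=\sup_i z_i$ is always finite. The adjacency matrix $A$ has $A_{ij}=1$ for linked sites and $A_{ij}=0$ otherwise.

\section{Tight-Binding on a Rooted Tree}
\label{tbS}

We consider the Hamiltonian
\begin{equation}
\label{H}
H_{ij}=t\,A_{ij}+v_i\,\delta_{ij},\qquad t>0,\qquad v_i\in t\Z,\qquad \sup_i|v_i|<\infty .
\end{equation}
It is a bounded self-adjoint operator, and it has no continuous parameter other than the energy scale $t$. Our main interest is in the case $v_i\equiv0$, which we call \emph{purely topological}. This is the model of \cite{BBC} with vanishing local parameter. The quantized potentials are needed only for targets that are not even.

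We choose the unit of energy so that the target is supported in $[-1,1]$. A small $t$ then means that the spectrum is wide compared with the hopping.

\section{Green's Functions and Moments of the Local Density of States}
\label{ldosS}

For a finite measure $\lambda$ with compact support we put
\[
S_\lambda(\omega)=\int\frac{d\lambda(x)}{\omega-x},\qquad m_n(\lambda)=\int x^n\,d\lambda(x).
\]
We write $\lambda'$ for the density of the absolutely continuous part of $\lambda$, and $|E|$ for the Lebesgue measure of a set $E$. The LDOS at the root is the probability measure $\mu$ defined by $\langle o|(\omega-H)^{-1}|o\rangle=S_\mu(\omega)$.

The bud $G_i$ of the branch $\mathcal B_i$ is the Green's function at $i$ of the Hamiltonian restricted to $\mathcal B_i$. Bud-reduction at a junction \cite{BBC} gives
\begin{equation}
\label{budred}
G_i(\omega)=\Big[\omega-v_i-t^2\sum_{j\succ i}G_j(\omega)\Big]^{-1}.
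\end{equation}

We call a measure \emph{$t$-integral} if $m_n\in t^n\Z$ for every $n\ge0$. Since $m_n(\mu)=\langle o|H^n|o\rangle$ and $H/t$ has integer entries, every LDOS is $t$-integral. In the purely topological case the odd moments vanish, because a tree has no closed path of odd length, and so the LDOS is also even.

We shall use the following classical facts. For the first two see \cite[Ch.~2]{Simon}.
\begin{itemize}
\item[(F1)] Let $f$ be analytic outside a compact real interval, real on the rest of the real axis and $O(1/\omega)$ at infinity. If $\im f\le0$ in the upper half-plane, then $f=S_\lambda$ for a finite positive measure $\lambda$ on that interval.
\item[(F2)] For almost every real $x$ the limit $S_\lambda(x+\mathrm i0)$ exists, is finite, and has imaginary part $-\pi\lambda'(x)$. Values of such functions at real points will always mean these limits.
\item[(F3)] If $P$ is a real monic polynomial of degree $n\ge1$ and $y>0$, then $|\{x\in\mathbb R:|P(x)|\le y^n\}|\le4y$ \cite{Polya}. Hence on any set of measure at least $\ell$ we have $|P|\ge(\ell/8)^n$ on a subset of measure at least $\ell/2$.
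\item[(F4)] For a probability measure $\mu$ and $y>0$, $|\{x:|S_\mu(x)|\ge y\}|\le2\pi/y$. The usual proof is recalled in Section \ref{weakS}.
\end{itemize}

\section{Bud-Expansion}
\label{beS}

We say that a probability measure $\mu$ on $[-1,1]$ is \emph{$\delta$-thick}, with $0<\delta\le1$, if $\mu'\ge\delta$ on some Borel set $E\subset[-1,1]$ with $|E|\ge\delta$. Every probability measure on $[-1,1]$ with a non-zero absolutely continuous part is $\delta$-thick for some $\delta$.

\begin{theorem}
\label{main}
Let $\mu$ be $\delta$-thick and let $0<t\le10^{-9}\delta^6$.
\begin{itemize}
\item[(a)] $\mu$ is the LDOS at the root of a tree with Hamiltonian \eqref{H} if and only if it is $t$-integral.
\item[(b)] $\mu$ is the LDOS at the root of a purely topological tree if and only if it is $t$-integral and even.
\end{itemize}
In both cases the tree can be chosen with $z_{\max}\le1+t^{-2}$ and $|v_i|\le1$.
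\end{theorem}

Necessity was shown in Section \ref{ldosS}. Sufficiency is proved in Sections \ref{splitS}--\ref{growS}, where $\delta$ and $t$ are as in the theorem and
\[
K=\frac{\delta^4}{12800},\qquad \theta=\frac{\delta^2}{256}.
\]
We shall also need the interval $I=[-4,4]$, the disc $D=\{|\omega|<12\}$ and the ring $\mathcal R=\{4<|\omega|<12\}$. An analytic function $f$ is called \emph{real} if $f(\bar\omega)=\overline{f(\omega)}$.

\subsection{Splitting a Bud}
\label{splitS}

Let $\mu$ be a probability measure on $[-1,1]$ which is not a single atom, and let $G=S_\mu$. Denote its mean by $v$ and its variance by $s$, so that $|v|\le1$ and $0<s\le1$. The function $G$ has no zeros outside $[-1,1]$, and the Cauchy--Schwarz inequality gives $\im(1/G)\ge\im\omega$ in the upper half-plane. By (F1),
\begin{equation}
\label{strip}
\frac1{G(\omega)}=\omega-v-\Sigma(\omega),\qquad \Sigma=S_\nu ,
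\end{equation}
where $\nu$ is a positive measure of mass $s$ on $[-1,1]$. The function $\Sigma$ is the self-energy. We put $\eta=\nu/s$. If $\mu$ is even, then $v=0$ and $\eta$ is even.

Now suppose that $\mu$ is $t$-integral. In the variable $u=t/\omega$, the series $\omega G$ has integer coefficients and constant term $1$. The same is then true of its reciprocal,
\[
\frac1{\omega G}=1-\frac vt\,u-\sum_{n\ge0}\frac{m_n(\nu)}{t^{n+2}}\,u^{n+2}.
\]
It follows that
\begin{equation}
\label{integers}
v\in t\Z,\qquad d=s/t^2\in\{1,2,\dots\},\qquad d\,\eta=\nu/t^2\ \text{ is $t$-integral}.
\end{equation}

A comparison with \eqref{budred} shows that the site must have potential $v$ and exactly $d$ offspring, whose measures add up to $d\eta$. We cannot simply give $\eta$ to each of them, since $\eta$ is in general not $t$-integral. We therefore round its moments one at a time. Successive rounding in a triangular basis of polynomials is an old device in approximation by polynomials with integer coefficients \cite{Ferguson}.

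\begin{lemma}
\label{split}
Let $\eta$ be a probability measure on $[-1,1]$, and let $d$ be a positive integer such that $d\eta$ is $t$-integral. Suppose that
\begin{equation}
\label{room}
\int P^2\,d\eta\ge K\theta^n\quad\text{for every real monic polynomial $P$ of degree $n\ge1$.}
\end{equation}
Then there are real analytic functions $h_1,\dots,h_d$ on $D$, with $|h_k|\le1/15$ and $\sum_kh_k=0$, such that each $(1+h_k)\eta$ is a $t$-integral probability measure. If $\eta$ is even, so are these measures.
\end{lemma}

\begin{proof}
Let $P_n$ be the monic orthogonal polynomials of $\eta$ and let $N_n=\int P_n^2\,d\eta$. We look for
\begin{equation}
\label{hk}
h_k=\sum_{n\ge1}c_{k,n}\,\frac{P_n}{N_n},\qquad |c_{k,n}|\le t^n,\qquad\sum_{k=1}^dc_{k,n}=0 .
\end{equation}
The zeros of $P_n$ lie in $[-1,1]$, so $|P_n|\le13^n$ on $D$. The hypothesis on $t$ gives $t\le K\theta/208$, that is $13t/\theta\le K/16$. Hence any series of the form \eqref{hk} converges uniformly on $D$, and
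\[
|h_k|\le\frac1K\sum_{n\ge1}\Big(\frac K{16}\Big)^n\le\frac1{15}.
\]
By orthogonality $(1+h_k)\eta$ has mass $1$, and its $n$-th moment is $y_{k,n}+c_{k,n}$, where
\[
y_{k,n}=\int x^n\Big(1+\sum_{1\le m<n}c_{k,m}\frac{P_m}{N_m}\Big)\,d\eta .
\]

Suppose that the coefficients with $m<n$ have been chosen. Then $\sum_ky_{k,n}=d\,m_n(\eta)\in t^n\Z$. Real numbers with an integer sum can be rounded to adjacent integers without changing the sum, and without moving those that are already integers. Indeed, it is enough to round up as many of the non-integers as the sum of the fractional parts, and to round down the others. We apply this to the numbers $y_{k,n}/t^n$, and we define $c_{k,n}$ so that $(y_{k,n}+c_{k,n})/t^n$ is the rounded value. The conditions in \eqref{hk} are then met.

If $\eta$ is even, $P_n$ has the parity of $n$. By induction $y_{k,n}=c_{k,n}=0$ for odd $n$, so that $h_k$ is even.
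\end{proof}

\subsection{A Conserved Transmission}

The splitting can be repeated for ever, provided that \eqref{room} holds at every site with the same constants. A step-by-step estimate does not give this, since each generation may cost a fixed factor. Instead we attach to each site a fictitious lead, and we change the lead from one generation to the next so that the transmission between lead and branch stays the same.

The idea comes from the theory of Jacobi matrices. There the modulus of the generalized reflection coefficient \cite{GNP} is conserved by shifts and by Toda flows, because the two Weyl functions undergo the same real M\"obius map \cite{Remling,OR}. In our setting the lead has to be constructed, and it is defined only on a bounded region of the complex plane.

We call a function $f$ on $D\setminus I$ \emph{admissible} if
\[
f=S_\lambda+f_0 ,
\]
where $\lambda$ is a finite positive measure on $I$ and $f_0$ is real and analytic on $D$. By (F2), $\im f(x)=-\pi\lambda'(x)$ almost everywhere on $I$. Sums and positive multiples of admissible functions are admissible. Two more properties are proved in Section \ref{admS}.

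\begin{lemma}
\label{adm}
Let $f$ be admissible.
\begin{itemize}
\item[(i)] If $h$ is real and analytic on $D$ and $|h|\le1$, then $(1+h)f$ is admissible.
\item[(ii)] If $|f|\le3$ on $\mathcal R$, then $F=1/(\omega-f)$ is admissible, $|F|\le1$ on $\mathcal R$, and the measure of $F$ has mass at most $4$.
\end{itemize}
\end{lemma}

A \emph{lead} is an admissible function $W$ with $|W|\le1$ on $\mathcal R$. Let $\mu$ be a probability measure on $[-1,1]$ and let $G=S_\mu$. At real points where $\im G<0$ and $\im W<0$ we define
\begin{equation}
\label{tau}
\tau=\frac{\im G\,\im W}{|1-GW|^2}
=\frac{\im\Sigma\,\im W}{|Q|^2}
=-\frac{\im G\,\im(1/W)}{|1/W-G|^2},
\end{equation}
where
\[
Q=1/G-W=\omega-v-\Sigma-W .
\]
The denominators do not vanish, since $\im Q>0$ at such points. The three expressions agree because $\im\Sigma=\im G/|G|^2$ and $\im(1/W)=-\im W/|W|^2$ on the real axis. The quantity $4\tau$ has the form of a transmission probability through the site.

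Fix a Borel set $E_0\subset[-1,1]$ with $|E_0|\ge\delta/2$. We say that the pair $(\mu,W)$ is \emph{transparent} if, almost everywhere on $E_0$,
\[
\im G<0,\qquad\im W<0,\qquad\tau\ge\delta^2/20 .
\]
In this case $\mu$ is not a single atom, so that \eqref{strip} applies to it.

\begin{lemma}
\label{bound}
If $(\mu,W)$ is transparent, the measure $\eta$ obtained from $\mu$ satisfies \eqref{room}.
\end{lemma}

\begin{proof}
The function $f=v+\Sigma+W$ is admissible, and $|f|\le1+\frac13+1<3$ on $\mathcal R$. By Lemma \ref{adm}(ii), $1/Q$ is admissible and its measure $\lambda$ has mass at most $4$. Almost everywhere on $E_0$,
\[
\pi\lambda'=\frac{\im Q}{|Q|^2}=\frac{-\im\Sigma-\im W}{|Q|^2}\ge\frac{-\im W}{|Q|^2},\qquad \pi\nu'=-\im\Sigma .
\]
Thus $\pi^2\nu'\lambda'\ge\tau\ge\delta^2/20$, and
\[
\int_{E_0}\frac{dx}{\nu'}\le\frac{80\pi^2}{\delta^2}\le\frac{800}{\delta^2}.
\]
For a real monic $P$ of degree $n\ge1$, (F3) gives $\int_{E_0}|P|\,dx\ge(\delta/4)(\delta/16)^n$. Using $s\le1$ and the Cauchy--Schwarz inequality, we obtain
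\[
\int P^2d\eta\ge\int_{E_0}P^2\nu'\,dx\ge\frac{\big(\int_{E_0}|P|\,dx\big)^2}{\int_{E_0}dx/\nu'}
\ge\frac{\delta^2}{800}\,\frac{\delta^2}{16}\Big(\frac\delta{16}\Big)^{2n}=K\theta^n .\qedhere
\]
\end{proof}

\begin{lemma}
\label{cons}
Let $(\mu,W)$ be transparent. Let $h$ be real and analytic on $D$, with $|h|\le1/15$, and suppose that $\tilde\mu=(1+h)\eta$ is a probability measure. Then there is a lead $\tilde W$ such that $(\tilde\mu,\tilde W)$ is transparent, with $\tilde\tau=\tau$ almost everywhere on $E_0$.
\end{lemma}

\begin{proof}
For $\tilde G=S_{\tilde\mu}$ we have
\begin{equation}
\label{Gt}
\tilde G=\frac{1+h}{s}\,\Sigma+r,\qquad r(\omega)=-\int\frac{h(\omega)-h(x)}{\omega-x}\,d\eta(x).
\end{equation}
The function $r$ is real and analytic on $D$. On $\mathcal R$ we have $|\omega-x|>3$, and so $|r|\le2/45$. We define $\tilde W$ by the parallel formula
\begin{equation}
\label{Wt}
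\frac1{\tilde W}=\frac{1+h}{s}\,(\omega-v-W)+r .
\end{equation}
Equivalently, $\tilde W=s/(\omega-f)$ with
\[
f=(1+h)W+v-h\cdot(\omega-v)-s\,r .
\]
This $f$ is admissible by Lemma \ref{adm}(i). On $\mathcal R$,
\[
|f|\le\frac{16}{15}+1+\frac{13}{15}+\frac2{45}=\frac{134}{45}<3 .
\]
Since $0<s\le1$, Lemma \ref{adm}(ii) shows that $\tilde W$ is a lead.

On $E_0$ the function $r$ is real and $\kappa=(1+h)/s$ is positive. Equations \eqref{Gt} and \eqref{Wt} therefore give, almost everywhere on $E_0$,
\[
\im\tilde G=\kappa\im\Sigma<0,\qquad \im(1/\tilde W)=-\kappa\im W>0,\qquad 1/\tilde W-\tilde G=\kappa\,Q .
\]
In particular $\im\tilde W<0$. We now evaluate $\tilde\tau$ with the last expression in \eqref{tau}. The factors $\kappa^2$ cancel, and what remains is the middle expression for $\tau$.
\end{proof}

\subsection{Growing the Tree}
\label{growS}

We can now prove the sufficiency in Theorem \ref{main}. Let $\mu$ be $\delta$-thick on $E$ and $t$-integral, and let $G=S_\mu$.

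\medskip\noindent{\bf The lead at the root.}
Put $E_0=\{x\in E:|G(x)|<4\pi/\delta\}$. By (F4), $|E_0|\ge\delta/2$. As a lead we take a multiple of the bud of the semi-infinite chain with unit hopping,
\[
W_o(\omega)=\frac\delta{4\pi}\,\frac{\omega-\sqrt{\omega^2-4}}2=\frac\delta{4\pi}\int_{-2}^2\frac{\sqrt{4-x^2}}{2\pi}\,\frac{dx}{\omega-x}.
\]
It satisfies $|W_o|\le\delta/4\pi$ everywhere, and $-\im W_o\ge\sqrt3\,\delta/8\pi$ on $[-1,1]$. Almost everywhere on $E_0$ we also have $-\im G\ge\pi\delta$ and $|1-GW_o|\le2$. Hence $\tau\ge\sqrt3\,\delta^2/32>\delta^2/20$, and $(\mu,W_o)$ is transparent.

\medskip\noindent{\bf The recursion.}
Set $\mu_o=\mu$. Suppose that a site $i$ has been given a transparent pair $(\mu_i,W_i)$ with $\mu_i$ $t$-integral. Equations \eqref{strip} and \eqref{integers} define $v_i\in t\Z$, an integer $d_i\ge1$ and a measure $\eta_i$, with $|v_i|\le1$ and $d_i\le t^{-2}$.

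By Lemma \ref{bound}, we may apply Lemma \ref{split} to $\eta_i$. It yields $d_i$ probability measures $\mu_j$ which are $t$-integral and add up to $d_i\eta_i$. We assign them to $d_i$ new sites $j\succ i$. By Lemma \ref{cons}, each of them is part of a transparent pair $(\mu_j,W_j)$, with the same set $E_0$.

The recursion therefore never stops, and it defines a tree with $z_{\max}\le1+t^{-2}$. If $\mu$ is even, every $\mu_i$ is even and every $v_i$ vanishes.

\medskip\noindent{\bf Identification of the buds.}
By construction $t^2\sum_{j\succ i}\mu_j=t^2d_i\eta_i=\nu_i$. Thus the functions $S_i=S_{\mu_i}$ satisfy \eqref{budred}, and so do the true buds $G_i$ of the tree. Subtracting the reciprocals, we find
\[
S_i-G_i=t^2\,S_i\,G_i\sum_{j\succ i}(S_j-G_j).
\]
All these functions are analytic at infinity and are $O(1/\omega)$ there. If every difference $S_j-G_j$ is $O(\omega^{-m})$, the identity shows that every difference is $O(\omega^{-m-2})$. By induction they all vanish. In particular $G_o=S_\mu$, and Theorem \ref{main} is proved. \qed

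\subsection{Spectral Design}

A given target is rarely $t$-integral, but it can be made so by a small correction placed where the designer wishes. The calculation is in Section \ref{roundS}.

\begin{theorem}
\label{design}
Let $\mu$ be $\delta$-thick on $E$ and let $0<t\le10^{-9}(\delta/2)^6$. There is a function $g$, vanishing outside $E$ and satisfying
\[
\sup|g|\le256\,t/\delta^4 ,
\]
such that $(1+g)\mu$ is the LDOS at the root of a tree with Hamiltonian \eqref{H} and $z_{\max}\le1+t^{-2}$. If $\mu$ is even and $E=-E$, the tree can be chosen purely topological, with
\[
\sup|g|\le2^{15}\,t^2/\delta^6 .
\]
\end{theorem}

Some examples follow.

\medskip\noindent{\bf Bethe branch.}
Let $\mu$ be the semicircle law on $[-1,1]$ and let $t^{-2}=4q$, with $q$ an integer. Then $\mu$ is $t$-integral, $\eta=\mu$ and $d=q$. No rounding takes place, and bud-expansion returns a branch of the $(q+1)$-fold Bethe lattice.

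\medskip\noindent{\bf Constant density.}
The uniform measure on $[-1,1]$ has $m_{2k}=1/(2k+1)$. It is not $t$-integral for any $t$. Indeed $m_2\in t^2\Z$ forces $N=t^{-2}$ to be an integer, and $N^k/(2k+1)$ is not an integer when $2k+1$ is a prime not dividing $N$. So no tree has this LDOS. However, choose any symmetric pair of subintervals, as short as desired. For all small $t$, Theorem \ref{design} gives a purely topological tree whose LDOS is exactly $1/2$ on the rest of $[-1,1]$, and is $1/2+O(t^2)$ on the two subintervals.

\medskip\noindent{\bf Arbitrary targets.}
Let $\mu$ be any probability measure on $[-1,1]$ and let $0<\epsilon\le1$. The measure $(1-\epsilon)\mu+\frac\epsilon2\,dx$ is $(\epsilon/2)$-thick on $[-1,1]$. Hence for every $t\le10^{-9}(\epsilon/4)^6$ some tree has an LDOS within $3\epsilon$ of $\mu$ in total variation norm. The tree is purely topological if $\mu$ is even.

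\medskip\noindent{\bf Energy windows.}
Let $\sigma$ be any positive measure on $[-R,R]$ of mass $1-\gamma<1$, and put
\[
L=\max\{2R,\;10^9(4/\gamma)^6\}.
\]
Divide the energies by $L$ and spread the missing mass $\gamma$ uniformly on $E=\{R/L<|x|\le1\}$. The resulting measure is $(\gamma/2)$-thick on $E$, and Theorem \ref{design} applies with $t=1/L$. After restoring the scale we have a tree with unit hopping and $z_{\max}\le1+L^2$, whose LDOS at the root coincides with $\sigma$ on $[-R,R]$. The tree is purely topological if $\sigma$ is even. Since any purely topological realization has $z_o=m_2\ge\gamma R^2$, the order $R^2$ is optimal at fixed $\gamma$.

\medskip\noindent{\bf Finite structures.}
A closed path of at most $2k+1$ steps does not go farther than $k$ links from the root. Cutting any of these trees at depth $k$ therefore gives a finite network whose LDOS has the same moments up to order $2k+1$.

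\subsection{Limits of the Expansion}

\noindent{\bf The coordination number.}
On a tree with $z_{\max}\ge2$ one has $\|A\|\le2\sqrt{z_{\max}-1}$ \cite{MW}. If $1$ belongs to the support of a thick $\mu$, every purely topological realization thus has $z_{\max}\ge1+t^{-2}/4$. The bound of Theorem \ref{main} is optimal within a factor $4$.

\medskip\noindent{\bf The error.}
If $(1+g)\mu$ is an LDOS, then $\sup|g|$ is at least the distance from $m_n(\mu)$ to $t^n\Z$, for every $n$. When $m_n(\mu)\neq0$ this distance equals $t^n/2$ for a sequence of values of $t$ tending to zero. Taking $n=2$ shows that the order $t^2$ in Theorem \ref{design} is optimal. Taking $n=1$ shows that the order $t$ is optimal for targets of non-zero mean.

\medskip\noindent{\bf The hopping must be small.}
Take $t=1$, with no normalization of the support, and define $\mu$ by
\[
S_\mu=\frac1{\omega-S_\nu},\qquad d\nu=\frac{(x^2-1)^2}{\pi\sqrt{4-x^2}}\,dx\quad\text{on }[-2,2].
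\]
The arcsine law on $[-2,2]$ has even moments $\binom{2k}k$. Hence $\nu$ has integer moments, with $m_0(\nu)=3$ and $m_2(\nu)=10$. It follows that $\mu$ is an even probability measure with compact support, integer moments and a non-zero absolutely continuous part.

If $\mu$ were an LDOS, \eqref{budred} would express $\nu$ as a sum of three probability measures with integer moments. One of them would have $m_2\ge4$, which is impossible for an absolutely continuous measure on $[-2,2]$. After rescaling, this shows that Theorem \ref{main} is false without a condition on $t$.

\medskip\noindent{\bf The target must be spread out.}
An LDOS $\mu$ with infinite support comes from an infinite tree, which has a site $j$ at each distance $n$ from the root. For every monic $P$ of degree $n$ we have $\langle j|P(H)|o\rangle=t^n$, and so $\int |P|^2d\mu\ge t^{2n}$. The Chebyshev constant of the support, which equals its logarithmic capacity \cite{Ransford}, is thus at least $t$. Consequently, if $\mu$ has an infinite support of zero capacity, no measure $(1+g)\mu$ with $\sup|g|<1$ is an LDOS, whatever the value of $t$. Thickness cannot simply be removed from Theorem \ref{design}.

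\section{Conclusions}
\label{conclS}

We have inverted bud-reduction on trees with identical links. Among measures with an absolutely continuous part, and below an explicit threshold for the hopping, the possible buds are characterized by the integrality of their moments, together with parity in the purely topological case. The proof is a recursive construction, and the coordination number and the design error that it gives are of optimal order. By the reduction formula of \cite{BBC}, any of these buds can be grafted onto an arbitrary trunk, where it acts as a prescribed atomic Green's function.

Our threshold is far too small for practical use, and we have not tried to optimize it. The construction fixes the LDOS at the root, while other sites may carry spectrum in its gaps. Two problems remain open. One is the exact realization, on the whole energy axis, of purely singular targets whose support has positive capacity. The other is the model of \cite{BBC} with a fixed non-zero local term $a\,z_i$, where the potential is tied to the coordination number and imposes further constraints.

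\section{Appendix: Explicit Calculations}
\label{appx}

\subsection{Admissible Functions: Proof of Lemma \ref{adm}}
\label{admS}

Write $f=S_\lambda+f_0$. Part (i) follows from the identity
\[
(1+h)f=S_{(1+h)\lambda}+\int\frac{h(\omega)-h(x)}{\omega-x}\,d\lambda(x)+(1+h)f_0 ,
\]
in which the measure $(1+h)\lambda$ is positive and the last two terms are real and analytic on $D$.

For part (ii), let $4<\rho<12$ and $|\omega|<\rho$. The function $S_\lambda$ is analytic outside $I$ and vanishes at infinity, so it does not contribute to the Cauchy integral over the circle of radius $\rho$. Thus
\[
f_0'(\omega)=\frac1{2\pi\mathrm i}\oint_{|\zeta|=\rho}\frac{f(\zeta)}{(\zeta-\omega)^2}\,d\zeta .
\]
Letting $\rho\to12$, we get $|f_0'|\le36/49$ for $|\omega|\le5$. Since $f_0$ is real on the real axis, $|\im f_0(\omega)|\le\frac{36}{49}|\im\omega|$ in this disc. As $\im S_\lambda\le0$ in the upper half-plane,
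\begin{equation}
\label{pos}
\im(\omega-f)\ge\tfrac{13}{49}\im\omega>0\qquad\text{for }|\omega|<5,\ \im\omega>0 .
\end{equation}
By reflection, $\omega-f$ has no zeros in the lower half-disc either. On $\mathcal R$ we have $|\omega-f|>1$. These three regions cover $D\setminus I$. Hence $F$ is real and analytic on $D\setminus I$, and $|F|\le1$ on $\mathcal R$.

Split the Laurent series of $F$ in $\mathcal R$ as $F=F_0+F_\infty$. Here $F_0$ is analytic on $D$, while $F_\infty$ is analytic for $|\omega|>4$ and vanishes at infinity. Both are real. The formula $F_\infty=F-F_0$ continues $F_\infty$ analytically to the whole complement of $I$.

As $\omega$ approaches a point of $I$ from the upper half-plane, $\im F<0$ by \eqref{pos} and $\im F_0\to0$. Therefore $\limsup\im F_\infty\le0$ at such a point. At the other real points, and at infinity, $\im F_\infty\to0$. The maximum principle gives $\im F_\infty\le0$ in the upper half-plane. By (F1), $F_\infty$ is the transform of a positive measure on $I$, so $F$ is admissible. The mass of this measure is
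\[
\frac1{2\pi\mathrm i}\oint_{|\omega|=\rho}F\,d\omega\le\rho ,
\]
and we let $\rho\to4$. \qed

\subsection{The Weak-Type Bound (F4)}
\label{weakS}

The function $\varphi=\mathrm iS_\mu$ has positive real part in the upper half-plane. Hence $U=\re[\varphi/(\varphi+y)]$ is harmonic, $0\le U\le1$, and $U\ge1/2$ wherever $|\varphi|\ge y$. Poisson's formula reads
\[
Y\,U(\mathrm iY)=\frac1\pi\int\frac{Y^2}{x^2+Y^2}\,U(x)\,dx .
\]
As $Y\to\infty$ we have $Y\varphi(\mathrm iY)\to1$, so the left-hand side tends to $1/y$. By monotone convergence $\int U\,dx=\pi/y$, and (F4) follows. \qed

\subsection{Rounding the Target: Proof of Theorem \ref{design}}
\label{roundS}

Let $\xi$ be the measure with density $\delta$ on $E$ and $0$ elsewhere, so that $\xi\le\mu$. Let $P_n$ be its monic orthogonal polynomials and let $N_n=\int P_n^2\,d\xi$. Then $|P_n|\le2^n$ on $[-1,1]$, and (F3) gives
\[
N_n\ge\frac{\delta^2}2\Big(\frac{\delta^2}{64}\Big)^n .
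\]
Put $h=\sum_{n\ge1}c_nP_n/N_n$, with $|c_n|\le t^n/2$. On $[-1,1]$,
\begin{equation}
\label{hb}
|h|\le\frac1{\delta^2}\sum_{n\ge1}\Big(\frac{128\,t}{\delta^2}\Big)^n\le\frac{256\,t}{\delta^4}\le\frac12 .
\end{equation}
The $n$-th moment of $\mu+h\xi$ is $c_n$ plus a quantity that depends only on $c_1,\dots,c_{n-1}$. We can thus choose the $c_n$ in succession so that this moment is the nearest element of $t^n\Z$.

The measure $\mu+h\xi$ is then a $t$-integral probability measure, and it is $(\delta/2)$-thick on $E$. Theorem \ref{main} applies to it. It has the form $(1+g)\mu$ with $g=h\,d\xi/d\mu$, where the Radon--Nikodym derivative can be chosen with values in $[0,1]$ and equal to zero outside $E$.

If $\mu$ is even and $E=-E$, then $c_n=0$ for odd $n$ and the corrected measure is even. Only even values of $n$ occur in \eqref{hb}, which gives $|h|\le2\delta^{-2}(128\,t/\delta^2)^2=2^{15}t^2/\delta^6$. \qed

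\end{document}
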